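\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ov}{\overline}
\newcommand{\bl}{\bar{\lambda}}
\def\O{\mathcal O}
\def\md{\underline{d}}
\def\me{\underline{e}}
\def\Sed{\Sigma_{\me,\md}(X)}
\def\Wmdr{W^r_{\md}(X)}
\def\Wb{\ov{W^r_{d,X}}}
\def\BN{\rho^r_d(g)}

\begin{document}
\begin{center}
{\bf\large Brill-Noether theory of binary curves with a given pencil}
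\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract.}
The Brill-Noether theorem is extended from the general binary curve to the general binary curve having a map of any given bidegree $(k_1,k_2)$ to $\PP$, in characteristic not dividing $\gcd(k_1,k_2)$. The splitting types occurring in each multidegree are determined. In the balanced range their loci have the expected dimension, and the finite ones are counted by reduced words with a prescribed number of descents. This gives the dimension of the Brill-Noether varieties for every $r$.

\section{Introduction}

A binary curve of genus $g$ is the union of two copies of $\PP$ meeting in $g+1$ nodes. Caporaso \cite[Thm.~24]{Ca} proved that, if $X$ is a general binary curve and $r\leq 2$, then $\dim \Wmdr\leq \BN$ for every balanced multidegree $\md$, and the Brill-Noether variety $\Wb$ in the compactified Jacobian has dimension $\BN$. The restriction on $r$ was removed by X.~He \cite{He}, who showed that the spaces of linear series of balanced multidegree on a general binary curve are empty or of the expected dimension. For special binary curves there are the theorems of Clifford and Martens proved in \cite{Ca}, which give the exact dimension in the hyperelliptic case.

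This paper treats all the gonalities between these two extremes. We fix arbitrary positive integers $k_1,k_2$, and let $X$ be general among the binary curves having a map $\pi:X\to\PP$ of degrees $k_1,k_2$ on the two components. For $k_1=k_2=1$ the curve is hyperelliptic, and for $k_2>g$ it is a general binary curve.

For smooth curves of given gonality the corresponding theory is well developed. The dimension of $W^r_d$ was found by Pflueger \cite{Pf} and Jensen-Ranganathan \cite{JR}. H.~Larson \cite{La} and Cook-Powell-Jensen \cite{CPJ1}, \cite{CPJ2} explained it by showing that the line bundles $L$ for which $\pi_*L$ has a given splitting type $\me$ form a locus of the expected codimension $u(\me)$. When this locus is finite, E.~Larson, H.~Larson and Vogt \cite{LLV} proved that it is counted by the reduced words of an affine permutation. These results do not pass to binary curves, because dimensions may jump under specialization, and they carry no information on the multidegree.

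Our main result is Theorem~\ref{main}. It concerns the multidegrees $(d_1,d_2)$ which are balanced with respect to $\pi$; for all others $\pi_*L$ does not depend on $L$. It states that the splitting loci have pure dimension $g-u(\me)$. Besides $u(\me)\leq g$ there is just one condition for them to be non-empty, the obvious one: a special twist of $L$ cannot have more sections than its restriction to a component. When $g=u(\me)$, the solutions of each multidegree are counted by the reduced words with a prescribed number of descents. The loci are smooth if $\gcd(k_1,k_2)\leq 2$. In Theorem~\ref{BNt} we deduce exactly when $\Wmdr$ is non-empty, and we compute its dimension, which in general depends on $\md$. The dimension of $\Wb$ is the same as for a general smooth cover of degree $k_1+k_2$.

The key step is the inequality $u(\pi_*L)\leq g$, proved in Section~\ref{monsec}. As in \cite{La} we study twisted endomorphisms of $\pi_*L$, and as in the tropical proofs \cite{CDPR}, \cite{JP} we place the nodes at widely separated scales. On a binary curve the two components must be rescaled against each other at every node; we do this by minimizing a convex function. In Section~\ref{BNsec} the dimension is obtained from a toric compactification, and the existence from the formula of Andersen-Jantzen-Soergel and Billey. The theorems of \cite{Ca} and \cite{He} on the general binary curve are not used.

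Some questions are left open. We assume throughout that the characteristic does not divide $\gcd(k_1,k_2)$. If $\gcd(k_1,k_2)\geq 3$ we do not prove smoothness, so that our count is a count with multiplicities. Nor do we prove that the splitting loci of positive dimension are irreducible, as they are for smooth curves by \cite{LLV}.

\section{Set-up}
\subsection{Binary covers and balanced line bundles}
We fix $k_1,k_2\geq 1$ and set
$$
k=k_1+k_2,\qquad \kappa=\gcd(k_1,k_2),\qquad \alpha=1/k_1,\qquad \beta=1/k_2 .
$$
The ground field $\Bbbk$ is algebraically closed, and $\kappa\neq 0$ in $\Bbbk$.

Let $g\geq 0$ and $n=g+1$. Let $C_1$ and $C_2$ be projective lines with coordinates $x$ and $y$. A binary curve $X=C_1\cup C_2$ is obtained by gluing distinct points $x_1,\ldots,x_n\neq\infty$ of $C_1$ to distinct points $y_1,\ldots,y_n\neq \infty$ of $C_2$. A {\it binary cover} is a binary curve with a morphism $\pi:X\to\PP$ whose restriction $\pi_i$ to $C_i$ has degree $k_i$. We denote by $H_g$ the scheme parametrizing the data $(\pi_1,\pi_2,x_j,y_j)$.

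\begin{lemma}\label{Hg}
$H_g$ is irreducible. The connected partial normalizations of a general binary cover are general. If $k_2>g$, every binary curve of genus $g$ underlies a binary cover.
\end{lemma}
\begin{proof}
The equation $\pi_1(x)=\pi_2(y)$ defines a flat family of ample divisors in $C_1\times C_2$, over the irreducible space of pairs $(\pi_1,\pi_2)$. If the $\pi_i$ are separable with disjoint branch loci, this divisor is smooth, hence irreducible. So the $n$-th fiber power of the family is irreducible, and $H_g$ is open in it. This gives the first two statements. The third follows by polynomial interpolation.
\end{proof}

\begin{defi}\label{bal}
For a multidegree $\md=(d_1,d_2)$ we write $d=d_1+d_2$ and
$$
\nu(\md)=\frac{k_2(d_1+1)+k_1(g-d_2)}{k}.
$$
We say that $\md$ is {\it $\pi$-balanced} if $0\leq\nu(\md)\leq n$.
\end{defi}

Twisting by $\pi^*\O(1)$ does not change $\nu(\md)$. If $0\leq d_i\leq g-1$ for $i=1,2$, then $0<\nu(\md)<n$. If $k_1=k_2$ the condition reads $|d_1-d_2|\leq g+1$, which is the definition of a {\it balanced} multidegree in \cite{Ca}.

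A vector bundle on $\PP$ is {\it rigid} if the degrees of its line bundle summands differ by at most $1$. The direct image under $\pi_i$ of a line bundle is rigid, because none of its twists has both $h^0\neq 0$ and $h^1\neq 0$.

\begin{lemma}\label{slope}
Let $a\in\Z$, $F'=\pi_{1*}\O(d_1-a)$ and $F''=\pi_{2*}\O(d_2-n+a)$. If $\Ext^1(F',F'')\neq 0$ then $a<\nu(\md)$. If $\Ext^1(F'',F')\neq 0$ then $a>\nu(\md)$.

In particular, if $\md$ is not $\pi$-balanced, then $\pi_*L\cong F'\oplus F''$ for every $L\in\Pic^{\md}X$, with $a=0$ if $\nu(\md)<0$ and $a=n$ if $\nu(\md)>n$.
\end{lemma}
\begin{proof}
The slope of $F'$ minus that of $F''$ is $(\alpha+\beta)(\nu(\md)-a)$. Each summand of a rigid bundle has degree at distance less than $1$ from the slope, whence the first part. Finally, $\pi_*L$ is an extension of $F'$ by $F''$ for $a=0$, and of $F''$ by $F'$ for $a=n$.
\end{proof}

\subsection{Splitting loci}\label{split}
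A {\it splitting type} is a sequence of integers $\me=(e_1\geq\ldots\geq e_k)$. For $E=\O(\me):=\bigoplus\O_{\PP}(e_l)$ we set
$$
u(\me)=u(E):=\dim\Ext^1(E,E)=\dim\Hom(E,E\otimes\omega_{\PP}).
$$
We write $\me'\leq\me$ if the two bundles have the same degree and $h^0(\O(\me')(m))\geq h^0(\O(\me)(m))$ for every $m$. The following facts are standard (cf. \cite[Ch.~14]{EH}). The stack $\B$ of vector bundles of rank $k$ on $\PP$ is smooth. The bundles of type $\me$ form a smooth, locally closed substack $\B_{\me}$ of codimension $u(\me)$, whose closure is $\bigcup_{\me'\leq\me}\B_{\me'}$. For $\chi(\O(\me))=d-g+1$ we define
$$
\Sed:=\{L\in\Pic^{\md}X:\ \pi_*L\cong\O(\me)\},
$$
with the scheme structure pulled back from $\B_{\me}$.

Call an integer $m$ {\it special} for $\me$ if $\O(\me)(m)$ has $h^0\neq 0$ and $h^1\neq 0$. For $i=1,2$ set
\begin{equation}\label{delta}
\delta_i(\me):=\max\{h^0(\O(\me)(m))-1-mk_i:\ m \text{ special for }\me\}.
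\end{equation}
If $u(\me)=0$ there are no special integers, and $\delta_i(\me)=-\infty$.

For $i\in\Z/k$ let $s_i$ be the permutation of $\Z$ exchanging $l-1$ and $l$ for every $l\equiv i$. These are the Coxeter generators of the affine symmetric group. Let $\chi=\chi(\O(\me))$ and
$$
S_{\me}=\{l-1+km:\ 1\leq l\leq k,\ m\leq e_l\}.
$$
The least number of generators needed to carry $\Z_{<\chi}$ to $S_{\me}$ is the number of inversions, $\sum_{l<l'}\max\{0,e_l-e_{l'}-1\}=u(\me)$; cf. \cite{LLV}. A {\it reduced word for $\me$} is a sequence $(i_1,\ldots,i_u)$, with $u=u(\me)$, such that $s_{i_u}\cdots s_{i_1}(\Z_{<\chi})=S_{\me}$. We order $\Z/k$ by
\begin{equation}\label{order}
k_1\prec k_1+1\prec\ldots\prec k-1\prec k_1-1\prec k_1-2\prec\ldots\prec 0 .
\end{equation}
A {\it descent} of a word is an index $l$ such that $i_{l+1}\prec i_l$. Finally, if $\chi=mk+l$ with $0\leq l<k$, we set $\chi_1=mk_1+\min\{l,k_1\}$.

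\subsection{A compactified Picard scheme}\label{compP}
Fix $\md$, and identify $\O_{C_i}(d_i)$ with $\O(d_i\cdot\infty)$. For $\lambda\in\Lambda:=(\PP)^n$ let $L_\lambda$ be the sheaf on $X$ of pairs $(f_1,f_2)\in\O_{C_1}(d_1)\oplus\O_{C_2}(d_2)$ such that
\begin{equation}\label{glue}
f_1(x_j)=\lambda_jf_2(y_j),\qquad j=1,\ldots,n.
\end{equation}
For $\lambda_j=\infty$ this means $f_2(y_j)=0$. The bundles $E_\lambda=\pi_*L_\lambda$ form a family over $\Lambda$, equivariant for the action of $\Gm$ which rescales $f_1$ and all the $\lambda_j$.

Let $n_0$ and $n_\infty$ be the numbers of coordinates of $\lambda$ equal to $0$ and to $\infty$. For $q\in\Z$ set
$$
\Lambda_q=\{\lambda\in\Lambda:\ n_0\leq q,\ n_\infty\leq g-q\},\qquad P_q=\Lambda_q/\Gm .
$$
This is empty unless $0\leq q\leq g$. In that case $P_q$ is the GIT quotient of $\Lambda$ at level $q+\frac12$, a smooth projective toric variety of dimension $g$. The action on $\Lambda_q$ is free, so the family $E_\lambda$ descends to $P_q$.

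The open torus of $P_q$ is $\Pic^{\md}X$. Any other torus orbit is $\Pic^{\md'}Y$, where $Y$ is the normalization of $X$ at the nodes with $\lambda_j\in\{0,\infty\}$, and $\md'=(d_1-n_0,d_2-n_\infty)$. Computing $\nu(\md')$ on $Y$ we find
\begin{equation}\label{nuY}
\nu(\md')=\nu(\md)-n_0 .
\end{equation}
If $\md$ is $\pi$-balanced we always choose $q$ so that
\begin{equation}\label{q}
0\leq q\leq g\quad\text{and}\quad q\leq\nu(\md)\leq q+1 .
\end{equation}
By (\ref{nuY}), every $\md'$ occurring in $P_q$ is then $\pi$-balanced on $Y$.

\section{The monomial cover}\label{monsec}

This section is devoted to the following result.

\begin{prop}\label{key}
Let $X$ be a general binary cover of genus $g$, and let $\md$ be $\pi$-balanced.
\begin{enumerate}[(i)]
\item $u(\pi_*L)\leq g$ for every $L\in\Pic^{\md}X$.
\item If $\kappa\leq 2$, the morphism $\pi_*:\Pic^{\md}X\to\B$ is smooth.
\end{enumerate}
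\end{prop}

Let $K=\Bbbk((\epsilon^{\R}))$ be the field of Hahn series. It is algebraically closed, and complete for the valuation with $\val(\epsilon^r)=r$. Choose $\eta\in\Bbbk$ such that $\zeta=\eta^{k_2/\kappa}$ is a primitive $\kappa$-th root of unity. Let $t$ be the coordinate on the target $\PP$. The {\it monomial cover} is the $K$-point of $H_g$ given by
$$
t=x^{k_1},\qquad t=y^{k_2},\qquad x_j=\epsilon^{-j\alpha},\qquad y_j=\eta^j\epsilon^{-j\beta}.
$$
Its $j$-th node lies over $t_j=\epsilon^{-j}$.

The condition $u(E_\lambda)>g$ is closed in $H_g\times P_q$. So is the condition that the Kodaira-Spencer map $T_\lambda\Lambda\to\Ext^1(E_\lambda,E_\lambda)$ fail to be surjective. Now $P_q$ is complete, $H_g$ is irreducible, and there are finitely many $\pi$-balanced multidegrees up to twist. It is therefore enough to prove that, for the monomial cover and every $\lambda\in\Lambda_q(K)$, the space
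$$
H:=\Hom(E_\lambda,E_\lambda\otimes\omega_{\PP})
$$
has dimension at most $g$, and that the Kodaira-Spencer map is onto if $\kappa\leq 2$. We fix such a $\lambda$ for the rest of the section.

\subsection{Weights}
We write $x^a$ for $(x^a,0)$ and $y^b$ for $(0,y^b)$, and call these elements {\it monomials}. The generic fiber of $E_\lambda$ is $K(x)\times K(y)$; the monomials with $0\leq a<k_1$ and $0\leq b<k_2$ form a basis of it over $K(t)$. We write an element of $H$ as $\phi\, dt/t$, where $\phi$ is a $k\times k$ matrix over $K(t)$. It has the following properties.
\begin{enumerate}
\item[(H1)] $\phi$ is nilpotent, because the non-leading coefficients of its characteristic polynomial give sections of positive powers of $\omega_{\PP}$.
\item[(H2)] $\phi$ preserves the module of pairs in $K[x^{\pm1}]\times K[y^{\pm1}]$ satisfying (\ref{glue}). In particular, its only poles in $t\neq 0,\infty$ are simple poles at the $t_j$.
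\item[(H3)] $\phi(N_0)\subset tN_0$ and $\phi(N_\infty)\subset t^{-1}N_\infty$, where
$$N_0=K[[x]]\times K[[y]],\qquad N_\infty=x^{d_1}K[[x^{-1}]]\times y^{d_2}K[[y^{-1}]].$$
\end{enumerate}

For $c\in\R$ define the {\it $c$-weight} of a monomial by
$$
\wt_c(x^a)=a\alpha+c,\qquad \wt_c(y^b)=b\beta .
$$
A single term in a Laurent expansion of an entry of a matrix sends a basis monomial $m'$ to a scalar multiple of a monomial $m$. The $c$-weight of that term is $\wt_c(m)-\wt_c(m')$.

\begin{lemma}\label{gauge}
There exist real numbers $\gamma_1,\ldots,\gamma_n$ and $c_0,\ldots,c_n$ with the following properties. Here $\Delta_j=c_j-c_{j-1}$, and $\bl_j\in\PP(\Bbbk)$ is the reduction of $\epsilon^{-\gamma_j}\lambda_j$.
\begin{enumerate}[(i)]
\item $c_j=\gamma_{j+1}-\gamma_j$ for $1\leq j<n$.
\item $-\beta<c_0<\alpha$ and $-\alpha<c_n+d_1\alpha-d_2\beta<\beta$.
\item $-\alpha\leq\Delta_j\leq\beta$. Moreover $\Delta_j=-\alpha$ if $\bl_j=0$, and $\Delta_j=\beta$ if $\bl_j=\infty$.
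\end{enumerate}
\end{lemma}
\begin{proof}
As $c_0$ and $c_n$ vary subject to (ii), $c_n-c_0$ fills the open interval with center $n\beta-(\alpha+\beta)\nu(\md)$ and radius $\alpha+\beta$. By (\ref{q}) we can choose them so that
$$
c_n-c_0=n\beta-(\alpha+\beta)(q+\tfrac12).
$$
Let $\psi_j:\R\to\R$ be a continuous function with slope $-\alpha$ to the left of $\val\lambda_j$ and slope $\beta$ to the right of it; it is linear if $\lambda_j\in\{0,\infty\}$. Consider the convex function on $\R^n$
$$
\Psi(\gamma)=\frac12\sum_{j=1}^{n-1}(\gamma_{j+1}-\gamma_j)^2+c_0\gamma_1-c_n\gamma_n+\sum_{j=1}^n\psi_j(\gamma_j).
$$
In the directions $(1,\ldots,1)$ and $-(1,\ldots,1)$ its asymptotic slopes are
$$
(\alpha+\beta)(q+\tfrac12-n_0)\quad\text{and}\quad(\alpha+\beta)(g-q+\tfrac12-n_\infty),
$$
which are positive since $\lambda\in\Lambda_q$. In every other direction it grows quadratically. Hence $\Psi$ has a minimum point $\gamma$. Define $c_1,\ldots,c_{n-1}$ by (i). Minimality in $\gamma_j$ says that $\Delta_j$ lies between the left and right derivatives of $\psi_j$ at $\gamma_j$, and this is (iii).
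\end{proof}

For $j=1,\ldots,n$ consider the rescaling
$$
\sigma_j(f_1,f_2)=\bigl(\epsilon^{-\gamma_j}f_1(\epsilon^{-j\alpha}x),\ f_2(\epsilon^{-j\beta}y)\bigr).
$$
It turns the $j$-th condition (\ref{glue}) into $f_1(1)=\epsilon^{-\gamma_j}\lambda_jf_2(\eta^j)$. Set $\phi^{(j)}=\sigma_j\phi\sigma_j^{-1}$ and
$$
D_j=\prod_{i<j}(1-\epsilon^{j-i}t^{-1})\prod_{i>j}(1-\epsilon^{i-j}t).
$$
Then $D_j$ reduces to $1$, and $(t-1)D_j\phi^{(j)}$ is a matrix of Laurent polynomials. We say that $\phi$ is {\it integral} if all the coefficients of these $n$ matrices have non-negative valuation. In this case $\phi^{(j)}$ reduces to a matrix $\phi_j$ over $\Bbbk(t)$. Let $\ov H$ be the $\Bbbk$-vector space of all the $n$-tuples $(\phi_1,\ldots,\phi_n)$ so obtained. The reduction of a subspace of $K^N$ has the same dimension as the subspace, hence
$$
\dim_{\Bbbk}\ov H=\dim_KH .
$$
We set
$$
G=\Bbbk[x^{\pm1}]\times\Bbbk[y^{\pm1}],\qquad M_j=\{(f_1,f_2)\in G:\ f_1(1)=\bl_jf_2(\eta^j)\}.
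$$

\begin{lemma}\label{limit}
Let $(\phi_1,\ldots,\phi_n)\in\ov H$.
\begin{enumerate}[(i)]
\item $\phi_j$ is nilpotent and $\phi_j(M_j)\subset M_j$.
\item All terms of the expansion of $\phi_j$ at $t=0$ have $c_{j-1}$-weight $\geq 0$. All terms of its expansion at $t=\infty$ have $c_j$-weight $\leq 0$.
\item There are matrices $R_0,\ldots,R_n$, with $R_0=R_n=0$, such that the parts of weight zero of these two expansions are $R_{j-1}$ and $R_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Nilpotency follows from (H1). Lift $f\in M_j$ to a pair $\tilde f$ of integral Laurent polynomials satisfying the rescaled $j$-th gluing condition. Then $D_j\tilde f$ satisfies all the gluing conditions. By (H2) so does $\phi^{(j)}(D_j\tilde f)$, which is integral and reduces to $\phi_j(f)$. This proves (i).

Let $1\leq j<n$, and expand $\phi$ on the annulus $j<-\val t<j+1$. The corresponding expansions of $\phi^{(j)}$ and $\phi^{(j+1)}$ have integral coefficients. They reduce to the expansions of $\phi_j$ at $\infty$ and of $\phi_{j+1}$ at $0$. By Lemma~\ref{gauge}~(i), the coefficient in $\phi^{(j+1)}$ of a term of $c_j$-weight $w$ is $\epsilon^{-w}$ times its coefficient in $\phi^{(j)}$. So the term disappears from $\phi_j$ if $w>0$, disappears from $\phi_{j+1}$ if $w<0$, and has the same reduction in both if $w=0$.

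By Lemma~\ref{gauge}~(ii), every monomial in $N_0$ has larger $c_0$-weight than every monomial outside $N_0$. Hence, by (H3), all terms of $\phi$ at $t=0$ have positive $c_0$-weight. Likewise, all terms at $t=\infty$ have negative $c_n$-weight. This completes the proof of (ii) and (iii).
\end{proof}

A {\it $c$-block} is a pair of monomials $(x^a,y^b)$ of the same $c$-weight, up to multiplication by powers of $t$. If there is one $c$-block $(x^a,y^b)$ there are exactly $\kappa$, namely
\begin{equation}\label{blocks}
(x^{a+ik_1/\kappa},\ y^{b+ik_2/\kappa}),\qquad i\in\Z/\kappa .
\end{equation}
The endomorphism $R_j$ of $G$ preserves $c_j$-weights, and is nilpotent because $\phi_j$ is. So it kills the monomials lying in no $c_j$-block, and acts on each $c_j$-block by a nilpotent $2\times 2$ matrix.

\subsection{Analysis of one node}
We call the $j$-th node {\it inner} if $-\alpha<\Delta_j<\beta$, and {\it extremal} otherwise. At an inner node $\bl_j\in\Bbbk^*$.

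\begin{lemma}\label{inner}
Suppose the $j$-th node is inner.
\begin{enumerate}[(i)]
\item If $(x^a,y^b)$ is a $c_{j-1}$-block (respectively, a $c_j$-block), then $R_{j-1}$ (respectively, $R_j$) kills $v=\bl_j\eta^{jb}x^a+y^b$.
\item If $R_{j-1}=R_j=0$, then $\phi_j=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $v\in M_j$, so $\phi_j(v)\in M_j$. By Lemma~\ref{limit}~(ii), every monomial $m$ occurring in $\phi_j(v)$ satisfies
$$
\wt_{c_{j-1}}(m)\geq\min\{a\alpha+c_{j-1},b\beta\},\qquad \wt_{c_j}(m)\leq\max\{a\alpha+c_j,b\beta\}.
$$
For either kind of block, this gives $|a'-a|\alpha\leq\max\{0,-\Delta_j\}<\alpha$ if $m=x^{a'}$, and $|b'-b|\beta\leq\max\{0,\Delta_j\}<\beta$ if $m=y^{b'}$. So only $x^a$ and $y^b$ occur, and $\phi_j(v)$ is a multiple of $v$. By nilpotency $\phi_j(v)=0$. As $v$ is homogeneous for the weight in question, (i) follows.

(ii) $M_j$ contains $(t-1)G$, and is the kernel of a linear form $\ell$ on $G$ which vanishes on no monomial. The residue of $\phi_j$ at $t=1$ kills $M_j/(t-1)G$, so it has the form $p\otimes\ell$ with $p\in G/(t-1)G$. A diagonal entry of $\phi_j$ vanishes at $0$ and $\infty$ and has at most one simple pole, so it is zero. Hence $p=0$, and $\phi_j$ is a matrix of Laurent polynomials.

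Each of its terms has positive $c_{j-1}$-weight $w$ and negative $c_j$-weight. Suppose $\Delta_j\leq 0$, the other case being symmetric. Then each term sends a power of $y$ to a power of $x$, and $0<w<-\Delta_j<\alpha$. So $\phi_j$ kills the powers of $x$, and $\phi_j(y^b)$ is a multiple of a single monomial. But $\phi_j(y^b)=\phi_j(\bl_j\eta^{jb}x^0+y^b)$ lies in $M_j$, which contains no monomial. Hence $\phi_j=0$.
\end{proof}

\begin{lemma}\label{extr}
Suppose $\Delta_j=-\alpha$ (respectively, $\Delta_j=\beta$). Identify the $c_{j-1}$-block $(x^a,y^b)$ with the $c_j$-block $(x^{a+1},y^b)$ (respectively, $(x^a,y^{b+1})$). Then on this block $R_{j-1}=T_jR_jT_j^{-1}$, where
$$
T_j=\begin{pmatrix}-1&\bl_j\eta^{jb}\\0&1\end{pmatrix}\qquad\Bigl(\text{respectively, }\ T_j=\begin{pmatrix}1&0\\ \bl_j^{-1}\eta^{-jb}&-\eta^j\end{pmatrix}\Bigr).
$$
Moreover, if $R_j=0$ then $\phi_j=0$.
\end{lemma}
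\begin{proof}
Let $\Delta_j=-\alpha$, so that $\bl_j\neq\infty$. For $b\in\Z$ let $a(b)$ be the integer such that $0\leq a(b)\alpha+c_{j-1}-b\beta<\alpha$. Define
$$
U(x^a)=(x-1)x^a,\qquad U(y^b)=\bl_j\eta^{jb}x^{a(b)}+y^b .
$$
This is an isomorphism of $\Bbbk[t^{\pm1}]$-modules $U:G\to M_j$. So $\phi'=U^{-1}\phi_jU$ is a matrix of Laurent polynomials.

Give the source of $U$ the $c_{j-1}$-weight. If the target has the $c_{j-1}$-weight, the part of lowest weight of $U$ is invertible, and acts on each block as $T_j$. If the target has the $c_j$-weight, the part of highest weight is the invertible map $x^a\mapsto x^{a+1}$, $y^b\mapsto y^b$. By Lemma~\ref{limit}~(ii), the terms of $\phi'$ have $c_{j-1}$-weight both $\geq 0$ and $\leq 0$. Thus $\phi'$ preserves weights, and $R_{j-1}$ and $R_j$ are its conjugates by the two parts of $U$ just described. Both statements follow.

If $\Delta_j=\beta$ the same argument applies to
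$$
U(x^a)=x^a+\bl_j^{-1}\eta^{-jb(a)}y^{b(a)},\qquad U(y^b)=(y-\eta^j)y^b,
$$
where $0\leq b(a)\beta-a\alpha-c_{j-1}<\beta$.
\end{proof}

\subsection{End of the proof of Proposition~\ref{key}}
Part (i). By Lemma~\ref{extr} and $R_0=R_n=0$, we have $R_l=0$ unless $j\leq l<j'$ for two consecutive inner nodes $j<j'$. In that case $R_l$ is determined by $R_j$. By Lemmas~\ref{inner} and~\ref{extr}, an element of $\ov H$ is zero as soon as all these $R_j$ are. It suffices to prove that $R_j$ varies in a space of dimension at most $j'-j$, because these differences add up to at most $n-1=g$.

We may assume that $c_j$-blocks exist. Index them as in (\ref{blocks}), and put $z=\zeta^i$ on the $i$-th one. Then $\eta^{lb}$ equals $z^l$ times a non-zero constant independent of $i$. By Lemma~\ref{inner} there are constants $A,B\in\Bbbk^*$ such that, on the $i$-th block, $R_j$ kills the column vector $(Az^j,1)$ and $R_{j'-1}$ kills $(Bz^{j'},1)$. By Lemma~\ref{extr}, $R_j$ also kills
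$$
\begin{pmatrix}w_1(z)\\ w_2(z)\end{pmatrix}=T_{j+1}\cdots T_{j'-1}\begin{pmatrix}Bz^{j'}\\ 1\end{pmatrix}.
$$
Here $T_l$ has non-zero constants on the diagonal, a multiple of $z^l$ above it and a multiple of $z^{-l}$ below it.

Regard $z$ as a variable. By descending induction on $l$, the first entry of $T_l\cdots T_{j'-1}(Bz^{j'},1)$ involves only the powers $z^l,\ldots,z^{j'}$, and the second is a polynomial of degree at most $j'-l$ with non-zero constant term. Therefore
$$
z^{-j}w_1(z)-Aw_2(z)
$$
is a polynomial of degree at most $j'-j$ with non-zero constant term. If it does not vanish at $\zeta^i$, then $R_j$ kills two independent vectors of the $i$-th block. The $\zeta^i$ are distinct, so $R_j$ vanishes outside a fixed set of at most $j'-j$ blocks. On each of those it is a nilpotent matrix killing $(Az^j,1)$, hence equal to
\begin{equation}\label{ai}
a_i\begin{pmatrix}1&-Az^j\\ A^{-1}z^{-j}&-1\end{pmatrix}
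\end{equation}
for some $a_i\in\Bbbk$. This proves (i).

\smallskip
Part (ii). By Serre duality $H=\Ext^1(E_\lambda,E_\lambda)^*$. Suppose some $\phi\neq 0$ annihilates the image of the Kodaira-Spencer map. We may assume that $\phi$ is integral, with non-zero reduction.

Let $\ell$ be the linear form defining the $j$-th condition (\ref{glue}), on the fiber at $t_j$ of $\widetilde E=\pi_{1*}\O(d_1)\oplus\pi_{2*}\O(d_2)$. By (H2) the residue of $\phi$ at $t_j$ is $p\otimes\ell$, with $\ell(p)=0$. A first order variation $\dot\ell$ of $\ell$ is induced by a local endomorphism $\xi$ of $\widetilde E$ with $\ell\circ\xi=-\dot\ell$. Its pairing with $\phi$ is the residue of $\operatorname{tr}(\xi\phi)\,dt/t$, that is $-\dot\ell(p)/t_j$. So $\dot\ell(p)=0$ for the variation of $\lambda_j$, and the two components of $p$ vanish at $x_j$ and $y_j$. Reducing, we obtain
\begin{equation}\label{petri}
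\text{the components of $(t-1)\phi_j(f)$ vanish at $x=1$ and $y=\eta^j$, for all $f\in G$.}
\end{equation}

By (\ref{petri}), the trace of the upper left $k_1\times k_1$ corner of $\phi_j$ has no pole at $t=1$, so it is constant. Hence these corners of $R_0,\ldots,R_n$ have the same trace, namely $0$. For consecutive inner nodes $j<j'$ this gives $\sum a_i=0$ in (\ref{ai}). If $\kappa=1$ or $j'=j+1$, at most one $a_i$ is non-zero, so $R_j=0$.

Let $\kappa=2$ and $j'>j+1$. The node $j+1$ is extremal, and we write $\phi_{j+1}=U\phi'U^{-1}$ as in Lemma~\ref{extr}. If $\Delta_{j+1}=-\alpha$, the second component of $(t-1)\phi_{j+1}(x^0)$ is that of $\phi'(x^0+x+\ldots+x^{k_1-1})$. On each block, the lower left entry of $\phi'$ is minus that of $R_j$. Evaluating at $y=\eta^{j+1}$, (\ref{petri}) gives $\sum a_i\zeta^i=0$. If $\Delta_{j+1}=\beta$, the first component of $(t-1)\phi_{j+1}(y^0)$ gives in the same way $\sum a_i\zeta^{-i}=0$. In both cases $a_0+a_1=a_0-a_1=0$, so $R_j=0$.

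Thus the reduction of $\phi$ is zero, a contradiction. Proposition~\ref{key} is proved. $\blacksquare$

\section{Dimension of Brill-Noether varieties}\label{BNsec}

From now on a binary cover is {\it general} if Proposition~\ref{key} holds for it and for all its connected partial normalizations. By Lemma~\ref{Hg}, this is the case on a dense open subset of $H_g$. We use the notation of Subsection~\ref{split}.

\begin{thm}\label{main}
Let $X$ be a general binary cover of genus $g$. Let $\md$ be $\pi$-balanced, and let $\me$ be a splitting type with $\chi=\chi(\O(\me))=d-g+1$.
\begin{enumerate}[(i)]
\item $\Sed\neq\emptyset$ if and only if $u(\me)\leq g$ and $d_i\geq\delta_i(\me)$ for $i=1,2$.
\item Every irreducible component of $\Sed$ has dimension $g-u(\me)$.
\item If $g=u(\me)\geq 1$, the length of $\Sed$ is the number of reduced words for $\me$ having exactly $d_1-\chi_1$ descents.
\item If $\gcd(k_1,k_2)\leq 2$, then $\Sed$ is smooth.
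\end{enumerate}
\end{thm}

Part (iv) follows from Proposition~\ref{key}~(ii). We prove the other parts in the order (ii), (iii), (i).

\subsection{Dimension of the splitting loci}

\begin{lemma}\label{dim}
Let $Z\subset P_q$ be an irreducible closed subset on which $E_\lambda$ has type $\leq\me$. If the generic point of $Z$ lies in a torus orbit $O$ of dimension $g'$, then $\dim Z\leq g'-u(\me)$.
\end{lemma}
\begin{proof}
By Subsection~\ref{compP}, $O=\Pic^{\md'}Y$, where $Y$ is a general binary cover of genus $g'$ and $\md'$ is $\pi$-balanced. So $u(\me)\leq g'$ by Proposition~\ref{key}~(i), which settles the case $\dim Z=0$. Let $\dim Z>0$. The open subset $Z\cap O$ of the complete variety $Z$ is affine, so its complement has a component of dimension $\dim Z-1$. The generic point of this component lies in an orbit of dimension at most $g'-1$, and we conclude by induction on $\dim Z$.
\end{proof}

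Every component of the preimage of $\B_{\me}$ in $P_q$ has dimension at least $g-u(\me)$. By Lemma~\ref{dim} it has exactly this dimension, and {\it it meets the open torus $\Pic^{\md}X$}. In particular, part (ii) of Theorem~\ref{main} holds.

\subsection{Enumeration and existence}
Fix $\me$ with $u=u(\me)\geq 1$. Let $W(D)$ be the number of reduced words for $\me$ having $D$ descents, and define integers $\mu(p)$, for $p\in\Z$, by
\begin{equation}\label{gen}
\sum_p\mu(p)z^p=(1-z)^{-u-1}\sum_DW(D)z^{D+1}.
\end{equation}
Thus $\mu(p)=0$ for $p\leq 0$. Set
$$
F(p)=F'\oplus F''=\pi_{1*}\O(\chi_1+p-1)\oplus\pi_{2*}\O(\chi-\chi_1-p-1).
$$
By the definition of $\chi_1$, the bundle $F(0)$ is rigid. Hence
\begin{equation}\label{sign}
\Ext^1(F'',F')=0\ \text{ if } p\geq 0,\qquad \Ext^1(F',F'')=0\ \text{ if } p\leq 0.
\end{equation}
Let $\Gm$ act on $F(p)$ by rescaling $F'$, and let $\theta$ be the first Chern class of its standard character. We can restrict the class of $\ov{\B_{\me}}$ to $F(p)$, obtaining an element of $\Z[\theta]$.

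\begin{lemma}\label{billey}
For $p\geq 1$ this restriction is $\mu(p)(-\theta)^u$. Moreover, for every $p$, we have $\mu(p)>0$ if and only if $\chi_1+p-1\geq\delta_1(\me)$.
\end{lemma}
\begin{proof}
Let $p\geq 1$. By (\ref{sign}) the versal deformation space of $F(p)$ is $\Ext^1(F',F'')$, on which $\Gm$ acts with the single weight $-\theta$. The preimage of $\ov{\B_{\me}}$ in it is a cone, so the restriction is $(-\theta)^u$ times the degree of this cone. The degree is positive if $F(p)\in\ov{\B_{\me}}$, and zero otherwise.

To compute it we pass to the affine Grassmannian. The equivariant bundle $F(p)$ does not depend on the maps $\pi_i$, so we take $t=x^{k_1}$ and $t=y^{k_2}$. Number the monomials by the integers, so that $m_0,\ldots,m_{k-1}$ are $x^0,\ldots,x^{k_1-1},y^0,\ldots,y^{k_2-1}$ and $m_{l+k}=tm_l$. A lattice at $t=\infty$, glued to $\Bbbk[x]\times\Bbbk[y]$, defines a vector bundle on $\PP$. The lattice spanned by the $m_l$ with $l\in S_{\me}$ defines $\O(\me)$. By the Birkhoff decomposition, the locus of type $\me$ is an irreducible union of opposite Schubert cells. The cell of $S_{\me}$ has codimension $u$, so it is the open one. Hence $[\ov{\B_{\me}}]$ pulls back to the opposite Schubert class of the shortest affine permutation $w$ with $w(\Z_{<\chi})=S_{\me}$.

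We use the formula of \cite{AJS} and \cite{Bi}; see \cite[Prop.~11.1.11]{Ku} for the affine case. Given a reduced expression of $v$, it says that the restriction of the opposite Schubert class of $w$ to the torus fixed point $v$ is a sum over the subwords which are reduced expressions of $w$. Each subword contributes the product of the inversion roots of $v$ attached to its letters. (The formula follows from the action of divided differences on Schubert classes, which depends only on the Birkhoff decomposition; so it holds in equivariant Chow groups in any characteristic.)

Let $c$ be the product of all the $s_i$, applied in the order (\ref{order}). It sends $x^a$ to $x^{a+1}$ and $y^b$ to $y^{b-1}$, so $F(p)$ is defined by $c^p(\Z_{<\chi})$. Each of the $pk$ letters of $c^p$ moves a power of $x$ upwards past a power of $y$. Hence this expression is reduced, and all its inversion roots have the same restriction $\pm\theta$ to $\Gm$. The degree of the cone is therefore the number of ways of placing a reduced word for $\me$ as a subword in $p$ copies of (\ref{order}). For a given word, this is the number of sequences $1\leq p_1\leq\ldots\leq p_u\leq p$ which increase strictly at the descents. If there are $D$ descents, it is the coefficient of $z^p$ in $z^{D+1}(1-z)^{-u-1}$. This proves the first statement.

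It follows that $\mu(p)>0$ if and only if $p\geq 1$ and $F(p)$ has type $\leq\me$. Suppose this holds, and let $m$ be special for $\me$; then $h^1(F(p)(m))\neq 0$. If $F''(m)$ had a section, rigidity and (\ref{sign}) would give $h^1(F''(m))=h^1(F'(m))=0$. So it has none, and
\begin{equation}\label{ineq}
h^0(\O(\me)(m))\leq\chi(F'(m))=\chi_1+p+mk_1 .
\end{equation}
Conversely, suppose (\ref{ineq}) holds for all special $m$. For the other $m$, the number $h^0(\O(\me)(m))$ is the least allowed by the Euler characteristic. So $F(p)$ has type $\leq\me$. For special $m$ we also get $\chi(F'(m))>0>\chi(F''(m))$, hence $\Ext^1(F',F'')\neq 0$ and $p\geq 1$. By (\ref{delta}), the second statement is proved.
\end{proof}

Now let $g=u$. For any $\md$ with $d=\chi+u-1$, let $N(\md)$ be the length of $\Sed$ if $\md$ is $\pi$-balanced, and $0$ otherwise. The next statement contains part (iii) of Theorem~\ref{main}.

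\begin{prop}\label{count}
$N(\md)=W(d_1-\chi_1)$. This number is positive if and only if $d_i\geq\delta_i(\me)$ for $i=1,2$. In particular
\begin{equation}\label{sum}
\delta_1(\me)+\delta_2(\me)\leq\chi+u-1 .
\end{equation}
\end{prop}
\begin{proof}
The fixed points of $\Gm$ on $\Lambda$ are indexed by the subsets $I\subset\{1,\ldots,n\}$, with $\lambda_j=0$ for $j\in I$ and $\lambda_j=\infty$ otherwise. For every equivariant class $\xi$ of codimension $g$ on $\Lambda$, and every $q\in\Z$, we have the localization formula
\begin{equation}\label{loc}
\int_{P_q}\xi=\sum_{\#I\leq q}(-1)^{\#I}\frac{\xi|_I}{(-\theta)^g}.
\end{equation}
Indeed, the divisors $\lambda_j=0$ and $\lambda_j=\infty$ are disjoint and their classes differ by $\theta$. So the classes of codimension $g$ are spanned by the lines on which $a$ coordinates are $0$ and $g-a$ are $\infty$. Such a line contains two fixed points, with $\#I=a$ and $\#I=a+1$, and its class restricts to $(-1)^a(-\theta)^g$ at both. So both sides of (\ref{loc}) are $1$ if $a=q$, and $0$ otherwise.

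Let $\xi$ be the pull-back of $[\ov{\B_{\me}}]$, and take $q\leq\nu(\md)\leq q+1$, as in (\ref{q}) if $\md$ is $\pi$-balanced. Then the left side of (\ref{loc}) is $N(\md)$. In fact, if $\md$ is not $\pi$-balanced, $P_q$ is empty. If it is, Lemma~\ref{dim} shows that the preimage of $\ov{\B_{\me}}$ in $P_q$ is the finite scheme $\Sed$, which is locally cut out by $g$ equations.

The bundle at the fixed point $I$ is $F(p-\#I)$, where $p=d_1+1-\chi_1$. If $\xi|_I\neq 0$ this bundle is not rigid. Then, by Lemma~\ref{slope} and (\ref{sign}), $\#I\leq q$ if and only if $p-\#I\geq 1$. By Lemma~\ref{billey} and (\ref{gen}), as $n=u+1$,
$$
N(\md)=\sum_{a=0}^n(-1)^a\binom na\mu(p-a)=W(p-1).
$$

Any two reduced words are connected by moves $ij\leftrightarrow ji$ and $iji\leftrightarrow jij$ \cite[Thm.~3.3.1]{BB}. Let $i\prec j$. Replacing $ij$ by $ji$ creates one descent in the middle, and can only destroy descents at the two ends. Replacing $iji$ by $jij$ keeps one descent in the middle; it can only destroy a descent at the left end, and only create one at the right end. So a move changes the number of descents by at most one. Hence the values of $d_1$ with $N(\md)>0$ form a non-empty interval.

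By (\ref{gen}), the least $p$ with $W(p-1)>0$ is the least $p$ with $\mu(p)>0$. So, by Lemma~\ref{billey}, the interval begins at $d_1=\delta_1(\me)$. Exchanging the roles of $C_1$ and $C_2$, it ends where $d_2=\delta_2(\me)$.
\end{proof}

{\it End of the proof of Theorem~\ref{main}.}
Let $L\in\Sed$. Then $u(\me)\leq g$ by Proposition~\ref{key}. Let $m$ be special for $\me$; after twisting we may assume $m=0$. If $d_2>g$, then $\nu(\md)\geq 0$ gives $d_1\geq 0$, and hence $h^1(L)=0$, which is false. So $d_2\leq g$, and $H^0(X,L)$ injects into $H^0(C_1,L)$. Thus $h^0(L)\leq d_1+1$. This proves $d_1\geq\delta_1(\me)$, and likewise $d_2\geq\delta_2(\me)$.

Conversely, suppose $u=u(\me)\leq g$ and $d_i\geq\delta_i(\me)$. If $u=0$, then $\Sed$ is dense by part (ii), applied to the other types. Let $u\geq 1$. By (\ref{sum}) there is $\md'$ with $\delta_i(\me)\leq d_i'\leq d_i$ and $d_1'+d_2'=\chi+u-1$. Set $n_0=d_1-d_1'$ and $n_\infty=d_2-d_2'$, and let $Y$ be the normalization of $X$ at $n_0+n_\infty=g-u$ nodes. By Proposition~\ref{count}, $\Sigma_{\me,\md'}(Y)\neq\emptyset$. This gives a point $\lambda\in\Lambda$, with $n_0$ coordinates $0$ and $n_\infty$ coordinates $\infty$, such that $E_\lambda\cong\O(\me)$.

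For $m$ special, the inequalities $d_i'\geq\delta_i(\me)$ and Riemann-Roch on $Y$ give $0\leq d_i'+mk_i\leq u-1$. Hence $0<\nu(\md')<u+1$, which by (\ref{nuY}) means $n_0<\nu(\md)<n-n_\infty$. By (\ref{q}), $\lambda\in\Lambda_q$. So the preimage of $\B_{\me}$ in $P_q$ is non-empty, and we saw after Lemma~\ref{dim} that it meets $\Pic^{\md}X$. Theorem~\ref{main} is proved. $\blacksquare$

\subsection{The Brill-Noether theorem}
Let $r\geq 0$ and $s=g-d+r$, so that $\BN=g-(r+1)s$. We assume $s\geq 1$, for otherwise $\Wmdr=\Pic^{\md}X$. For $1\leq a\leq\min\{r+1,k-1\}$ and $i=1,2$ set
$$
\rho_a=\BN+(r+1-a)(s-k+a),
$$
$$
r_{a,i}=r+\max\Bigl\{\Bigl\lfloor\frac ra\Bigr\rfloor(k_i-a),\ \Bigl\lfloor\frac{s-1}{k-a}\Bigr\rfloor(a-k_i)\Bigr\}.
$$

\begin{thm}\label{BNt}
Let $X$ be a general binary cover of genus $g\geq 2$ and bidegree $(k_1,k_2)$.
\begin{enumerate}[(i)]
\item Let $\md$ be balanced or $\pi$-balanced. Then $\Wmdr\neq\emptyset$ if and only if there exists $a$ such that $\rho_a\geq 0$, $d_1\geq r_{a,1}$ and $d_2\geq r_{a,2}$. In this case $\dim\Wmdr$ is the maximum of $\rho_a$ over all such $a$.
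\item $\dim\Wb=\max_a\rho_a$, where a negative dimension means that $\Wb$ is empty.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\O(\me_a)=E^+\oplus E^-$, where $E^+$ and $E^-$ are rigid, of ranks $a$ and $k-a$, with $\chi(E^+)=r+1$ and $\chi(E^-)=-s$. The summands of $E^+$ are non-negative and those of $E^-$ are negative. Hence
$$
u(\me_a)=-\chi\bigl((E^+)^*\otimes E^-\bigr)=(k-a)(r+1)+as-a(k-a)=g-\rho_a .
$$
Moreover
$$
h^0(\O(\me_a)(m))=\max\{0,\ r+1+ma,\ r+1-s+mk\}.
$$
The special integers are those with $-\lfloor r/a\rfloor\leq m\leq\lfloor(s-1)/(k-a)\rfloor$, and for them $h^0=r+1+ma$. Therefore $\delta_i(\me_a)=r_{a,i}$.

Let $\me$ be any type of the same degree with $h^0(\O(\me))\geq r+1$, and let $a'$ be the number of its non-negative entries. Then $1\leq a'\leq k-1$, and $h^0(\O(\me)(m))\geq r+1+ma'$ for all $m$. So $\me\leq\me_a$ for $a=\min\{a',r+1\}$. In particular $u(\me_a)\leq u(\me)$ and $\delta_i(\me_a)\leq\delta_i(\me)$. By Theorem~\ref{main}, if $\Sed$ is non-empty, then $\Sigma_{\me_a,\md}(X)$ is non-empty and of no smaller dimension. As $\Wmdr$ is the union of these $\Sed$, part (i) follows for $\md$ $\pi$-balanced.

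Suppose $\md$ is balanced but not $\pi$-balanced. Then some $d_i$ is $\leq -1$ and the other is $\leq g$, or some $d_i$ is $\geq g$ and the other is $\geq -1$. Accordingly $h^0(L)=0$ or $h^1(L)=0$ for every $L$, so $\Wmdr=\emptyset$. On the other hand no $a$ as in (i) exists, because $d_1,d_2\geq r$ would imply $0\leq d_i\leq g-1$. This completes (i).

By \cite[Prop.~6]{Ca}, $\Wb$ is the disjoint union of the varieties $W^r_{\md'}(Y)$, where $Y$ is the normalization of $X$ at $l$ nodes, $0\leq l\leq g$, and $\md'$ has total degree $d-l$ and is strictly balanced on $Y$, that is $|d_1'-d_2'|<g-l+1$. By the argument for (i), applied to $Y$, each has dimension at most $\max_a\rho_a-l$. Conversely, if $\rho_a\geq 0$, then by (\ref{sum}) there is a multidegree of total degree $d$ with $d_i\geq r_{a,i}$. It satisfies $0\leq d_i\leq g-1$, so it is strictly balanced, and $\dim\Wmdr\geq\rho_a$.
\end{proof}

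\begin{remark}
\begin{enumerate}[(a)]
\item Writing $a=r+1-l$ we have $\rho_a=\rho^{r-l}_d(g)-lk$, and $\max_a\rho_a$ is the number found in \cite{Pf} and \cite{JR} for a general smooth $k$-gonal curve.
\item Take $k_1=1$ and $k_2>\max\{g,r+s\}$. Then $X$ is a general binary curve, in any characteristic. The largest $\rho_a$ is $\rho_{r+1}=\BN$, and $r_{r+1,i}=r$. We recover \cite[Thm.~24]{Ca} and its extension to all $r$ in \cite{He}.
\item For $k_1=k_2=1$ we get $\dim\Wmdr=d-2r$ whenever $d_1,d_2\geq r$, as in \cite[Prop.~22]{Ca}.
\item In between, the dimension depends on the multidegree. For example, let $(k_1,k_2)=(1,2)$ and $(g+2)/2\leq d\leq g-2$. Then $W^1_{\md}(X)$ has dimension $d-3$ if $d_1\geq 1$ and $d_2\geq 2$, but has the smaller dimension $2d-g-2$ if $\md=(d-1,1)$.
\end{enumerate}
\end{remark}

\end{document}
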